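\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\fc}{\mathfrak c}
\newcommand{\CV}{\mathcal V}
\newcommand{\CR}{\mathcal R}
\newcommand{\CE}{\mathcal E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\infdex}{infdex}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Doubling and the index theorem]{Splines, doubling and the equivariant index theorem}
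\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Concini, Procesi and Vergne expressed the multiplicities of the index of a transversally elliptic symbol on a representation of a torus through the infinitesimal index of its Chern character. We give a short proof of their theorem. In the algebraic part, the difference between a partition function and its Todd expression is shown to be constant by induction, and a dilation by $2$ forces the constant to vanish. The inversion formula for box splines follows at once. The geometric part reduces to one integral, in which the variables separate.
\end{abstract}
\maketitle

{\small\tableofcontents}

\section*{Introduction}

\subsection{Motivations}
Let a compact torus $G$, with character lattice $\Lambda\subset\g^*$, act on a complex vector space $M$ with list of weights $X$. A transversally elliptic symbol $\Sigma$ on $M$ has an index \cite{At}, whose multiplicities form a function $\ind_m(\Sigma)$ on $\Lambda$. Its twisted Chern characters have infinitesimal indices \cite{DPV2}, which are distributions on $\g^*$. The main theorem of De Concini--Procesi--Vergne \cite{DPV} recovers the function from the distributions by means of Todd operators. Vergne \cite{V1} later extended it to compact groups acting on manifolds.

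The core of the proof in \cite{DPV} is an inversion formula for convolution with a box spline, which goes back to Dahmen--Micchelli \cite{DM1}. It is derived there from the structure theory of Dahmen--Micchelli spaces: an interpolation theorem, a decomposition indexed by toric vertices, and the action of the box spline on each summand. Vergne \cite{V2} gave a second proof, by Poisson summation, box splines with parameters and a lemma from \cite{SV}. For unimodular lists, Lenz \cite{L} gave a proof based on deletion and contraction.

The inversion formula is closely tied to the Todd formula for vector partition functions, due to Khovanskii--Pukhlikov \cite{KP} and Brion--Vergne \cite{BrV}; see also \cite{BoV} for an approach by wall crossing. What one needs is the validity of that formula on a chamber \emph{enlarged by the zonotope}. This was proved by Szenes--Vergne \cite{SV} with partial fractions and multidimensional residues; compare \cite{DM2}.

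Our aim is to show that all these tools can be replaced by a direct induction. For a list $Y$ of characters, both sides of the Todd formula obey the two rules expressed by
\[
(1-z)\cdot\frac1{1-z}=1,\qquad \frac1{1-z}=(1+z)\cdot\frac1{1-z^2}.
\]
The first rule shows that their difference is a constant $c$. The second gives $c=2^{|Y|-\dim G}c$. So only the case of a basis has to be checked.

\subsection{Summary of results}
Assume that the elements of $X$ are nonzero and span $\g^*$. These are the standing hypotheses of \cite{DPV}; without the second one the sum below is empty. Put $X_R=X\cup-X$ and, with the notations recalled in Sections \ref{sec:not} and \ref{sec:K},
\begin{equation}\label{eq:Ig}
I_g(\Sigma):=(2i\pi)^{-2|X^g|}\,\infdex_G^{-\mu}\big(\ch^{g^{-1}}(\Sigma)\big).
\end{equation}
We prove the main theorem of \cite{DPV} in full (Theorem \ref{thm:index}).

\begin{theorem*}
For each toric vertex $g\in\CV(X)$, the distribution $I_g(\Sigma)$ is piecewise polynomial. If $\fc$ is an alcove with $0$ in its closure, then for all $\lambda\in\Lambda$
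\[
\ind_m(\Sigma)(\lambda)=\sum_{g\in\CV(X)}g^\lambda
\Big(\prod_{a\in X_R^g}\frac{\partial_a}{1-e^{-\partial_a}}
\prod_{a\in X_R\setminus X_R^g}\frac1{1-g^{-a}e^{-\partial_a}}\;
I_g(\Sigma)^{\lambda+\fc}\Big)(\lambda),
\]
where $I_g(\Sigma)^{\lambda+\fc}$ is the polynomial equal to $I_g(\Sigma)$ on $\lambda+\fc$.
\end{theorem*}

Apart from the basic formalism of the index and of Chern--Weil theory, we quote two classical results, both of which are also quoted in \cite{DPV}. One is the Atiyah--Singer description of generators for the symbols on $M$, with their indices (Theorem \ref{thm:AS}). The other is the localization formula \eqref{eq:loc} at an isolated fixed point. No result of \cite{DPV}, and no result on splines or partition functions, is assumed.

\subsection{Outline of the article}
$\bullet$ Part 1 proves the Todd formula on enlarged topes (Theorem \ref{thm:todd}) and deduces the inversion formula. The statements are known, and our contribution is the proof. Propagating solutions of difference equations through a region enlarged by a zonotope is a technique from the theory of discrete splines; see Dahmen--Micchelli \cite{DM2} and Jia \cite{J}. The doubling identity is the refinement equation of subdivision theory \cite{BHR}, and we use it much as Adams operations are used in Riemann--Roch theory. We do not know of an earlier proof of the Todd formula that combines the two.

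$\bullet$ Part 2 proves the index theorem. We take from \cite{DPV} the plan of checking it on the Atiyah symbols, and the coordinates adapted to these symbols. We then evaluate the defining integral of the infinitesimal index directly. This avoids Thom forms, their comparison with the Bott class in cohomology with moderate growth, and the push-forward and product properties of the infinitesimal index.

\section{Notations and preliminaries}\label{sec:not}
Let $V=\g^*$, of dimension $\ell\ge1$, with the Lebesgue measure giving $\Lambda$ covolume $1$. The value of $\lambda\in\Lambda$ at $g=e^x\in G$ is $g^\lambda=e^{i\la\lambda,x\ra}$, and $L_\lambda$ is the corresponding representation on $\C$. For a function $p$ on $\Lambda$ or on $V$, we write $\hat gp$ for the function $\lambda\mapsto g^\lambda p(\lambda)$ on $\Lambda$. Translation is $(t_af)(v)=f(v-a)$, and $\partial_a$ is the derivative along $a$. Formal power series in the $\partial_a$ act on polynomials, and Taylor's formula gives
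\begin{equation}\label{eq:taylor}
t_a(\hat gp)=\hat g\,(g^{-a}e^{-\partial_a}p)\qquad(a\in\Lambda,\ p\text{ a polynomial}).
\end{equation}

Let $Y$ be a finite list of nonzero elements of $\Lambda$, repetitions allowed, and let $\Z Y$ be the group it generates. We set
\[
Z(Y)=\sum_{a\in Y}[0,1]a,\qquad \nabla_Y=\prod_{a\in Y}(1-t_a),\qquad \nabla^g_Y=\prod_{a\in Y}(1-g^{-a}t_a).
\]
Let $Y^g$ be the sublist of those $a$ with $g^a=1$, and put
\[
A_g(Y)=\prod_{a\in Y^g}\frac{\partial_a}{1-e^{-\partial_a}}\prod_{a\in Y\setminus Y^g}\frac1{1-g^{-a}e^{-\partial_a}}.
\]
The \emph{toric vertices} are the $g\in G$ such that $Y^g$ spans $V$. They form a finite set $\CV(Y)$, stable under $g\mapsto g^{-1}$.

Suppose that $Y$ spans $V$, and consider the hyperplanes spanned by sublists of $Y$. They cut $V$ into open cones, the \emph{topes}. Their translates by $\Lambda$ cut $V$ into bounded open sets, the \emph{alcoves}. A locally integrable function $h$ is \emph{piecewise polynomial} if it agrees on each alcove $\fc$ with a polynomial $h^{\fc}$.

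\part{Algebra}

\section{Partition functions and splines}

\subsection{Polarized partition functions}
Fix $\phi\in\g$ with $\la a,\phi\ra\ne0$ for all $a\in Y$. Define step functions on $\R$ by
\[
\eta_a=\mathbf 1_{[0,\infty)}\ \text{ if }\la a,\phi\ra>0,\qquad
\eta_a=-\mathbf 1_{(-\infty,0)}\ \text{ if }\la a,\phi\ra<0,
\]
and measures on $V$ by
\[
P_a=\sum_{n\in\Z}\eta_a(n)\delta_{na},\qquad
T_a=\int_\R\eta_a(y)\delta_{ya}\,dy,\qquad
B_a=\int_0^1\delta_{ya}\,dy.
\]
The measures $P_a$ and $T_a$ live on a ray along which $\phi$ tends to $+\infty$. We may therefore convolve over $a\in Y$. This gives the \emph{partition function} $P_Y$, viewed as a function on $\Lambda$, the \emph{multispline} $T_Y$ and the \emph{box spline} $B_Y$. An empty convolution is $\delta_0$.

For a function $f$ on $\Lambda$, let $\psi f(\lambda)$ be $f(\lambda/2)$ if $\lambda\in2\Lambda$, and $0$ otherwise. Thus $\psi$ is the push-forward by $\lambda\mapsto2\lambda$, and it respects convolution. The following one-dimensional identities are immediate:
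\begin{gather}
(1-t_a)P_a=\delta_0,\qquad P_a=(1+t_a)\,\psi P_a,\label{eq:P}\\
\partial_aT_a=\delta_0,\qquad (1-t_a)T_a=B_a,\qquad T_{-a}=-T_a.\label{eq:T}
\end{gather}

In the rest of this section, $\tau$ is a nonempty open convex cone which meets no proper subspace of $V$ spanned by a sublist of $Y$. Every tope is such a cone. The condition passes to sublists, and we do not require $Y$ to span $V$.

\begin{lemma}\label{lem:poly}
On $\tau$, the measure $T_Y$ is given by a polynomial $T_Y^\tau$. If $Y$ does not span $V$, then $T_Y^\tau=0$. If $Y$ spans $V$, then $T_Y^\tau$ is homogeneous of degree $|Y|-\ell$, and $T_Y$ is a locally integrable function on $V$.
\end{lemma}

\begin{proof}
If $Y$ does not span, the support of $T_Y$ misses $\tau$. If $Y$ spans, $T_Y$ is the image of the density $\prod_a\eta_a(y_a)$ under a linear surjection $\R^{|Y|}\to V$. So it is absolutely continuous, and homogeneous of degree $|Y|-\ell$. By induction, the derivatives $\partial_aT_Y=T_{Y\setminus a}$, $a\in Y$, are polynomial on $\tau$. Since $Y$ spans and $\tau$ is connected, so is $T_Y$.
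\end{proof}

\subsection{Three common properties}
For $g\in G$, consider the polynomial
\begin{equation}\label{eq:q}
q_g=\prod_{a\in Y}\frac{\partial_a}{1-g^{-a}e^{-\partial_a}}\;T_Y^\tau=A_g(Y)\,T^\tau_{Y^g}.
\end{equation}
The second expression comes from $\partial_aT_a=\delta_0$. It shows that $q_g=0$ unless $g\in\CV(Y)$. So we can define a function on $\Lambda$ by
\[
Q_Y=\sum_{g\in G}\hat g\,q_g.
\]

\begin{lemma}\label{lem:three}
Each of the families $f_Y=P_Y$ and $f_Y=Q_Y$ satisfies:
\begin{enumerate}[\upshape i)]
\item $f_Y$ vanishes outside $\Z Y$;
\item $(1-t_a)f_Y=f_{Y\setminus a}$ for $a\in Y$;
\item $f_Y=\prod_{a\in Y}(1+t_a)\,\psi f_Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $P_Y$, i) is clear, and ii), iii) follow from \eqref{eq:P}. We turn to $Q_Y$.

i) If $\lambda\notin\Z Y$, choose $h\in G$ trivial on $\Z Y$ with $h^\lambda\neq1$. Since $q_{gh}=q_g$, we get $Q_Y(\lambda)=h^\lambda Q_Y(\lambda)$, so $Q_Y(\lambda)=0$.

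ii) By \eqref{eq:taylor}, the operator $1-t_a$ cancels the denominator indexed by $a$ in \eqref{eq:q}. The numerator $\partial_a$ then turns $T_Y^\tau$ into $T^\tau_{Y\setminus a}$.

iii) The sum of $h^\lambda$ over the $2^\ell$ square roots $h$ of $g$ is $2^\ell g^{\lambda/2}$ if $\lambda\in2\Lambda$, and $0$ otherwise. Hence
\[
\psi Q_Y(\lambda)=2^{-\ell}\sum_{h\in G}h^\lambda\,q_{h^2}(\lambda/2).
\]
The substitution $v\mapsto v/2$ replaces $\partial_a$ by $2\partial_a$ and, by homogeneity, $T_Y^\tau$ by $2^{\ell-|Y|}T_Y^\tau$. The powers of $2$ cancel, leaving
\[
\psi Q_Y=\sum_{h\in G}\hat h\prod_{a\in Y}\frac{\partial_a}{1-h^{-2a}e^{-2\partial_a}}\;T_Y^\tau.
\]
By \eqref{eq:taylor}, $1+t_a$ acts on the polynomial indexed by $h$ as $1+h^{-a}e^{-\partial_a}$. The product of these factors turns that polynomial into $q_h$.
\end{proof}

\subsection{The Todd formula}

\begin{theorem}\label{thm:todd}
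We have $P_Y(\lambda)=Q_Y(\lambda)$ for all $\lambda\in\Lambda\cap(\tau-Z(Y))$.
\end{theorem}

\begin{proof}
Write $Y=[a_1,\dots,a_N]$ and argue by induction on $N$. The difference $E_Y=P_Y-Q_Y$ has the three properties of Lemma \ref{lem:three}. By i), it suffices to show that it vanishes on
\[
S=\Z Y\cap(\tau-Z(Y)).
\]
If $Y$ does not span $V$, its span misses $\tau$ and $S$ is empty. So assume that the map $\pi:\R^N\to V$, $\pi(y)=\sum y_ja_j$, is onto. The set $U=\pi^{-1}(\tau)$ is open and convex, and
\[
S=\{\pi(n)\mid n\in\Z^N,\ \text{the cube } n+[0,1]^N\text{ meets }U\}.
\]

\emph{The case of a basis.} Let $N=\ell$ and $m=[\Lambda:\Z Y]$. Then $T_Y^\tau$ is a constant. The toric vertices are the $m$ elements of $G$ trivial on $\Z Y$, and $q_g=T_Y^\tau$ for each of them. Given $\pi(n)\in S$, choose $y\in(0,1)^N$ with $n+y\in U$. Then
\[
Q_Y(\pi(n))=m\,T_Y^\tau=\prod_j\eta_{a_j}(n_j+y_j)=\prod_j\eta_{a_j}(n_j)=P_Y(\pi(n)).
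\]
From now on $N>\ell$.

\emph{The function $E_Y$ is constant on $S$.} Let $e_j$ be the $j$-th basis vector of $\R^N$. The common facet of the cubes at $n$ and $n-e_j$ is mapped by $\pi$ onto $\pi(n)+Z(Y\setminus a_j)$. If this facet meets $U$, then $\pi(n)\in\tau-Z(Y\setminus a_j)$. By ii) and the induction hypothesis,
\[
E_Y(\pi(n))-E_Y(\pi(n-e_j))=E_{Y\setminus a_j}(\pi(n))=0.
\]
Any two cubes meeting $U$ are joined by a segment in $U$. If its endpoints are generic, the segment passes from cube to cube only through facets. So $E_Y$ takes a single value $c$ on $S$.

\emph{The constant is zero.} Take $\lambda=v-\pi(y)\in S$, with $v\in\tau$ and $y\in[0,1]^N$. By iii) and i),
\[
c=E_Y(\lambda)=\sum_{\varepsilon}E_Y\Big(\frac{\lambda-\pi(\varepsilon)}2\Big),
\]
where $\varepsilon$ runs over the elements of $\{0,1\}^N$ with $\lambda-\pi(\varepsilon)\in2\Z Y$. These form a fiber of the surjection $(\Z/2)^N\to\Z Y/2\Z Y\cong(\Z/2)^\ell$, so there are $2^{N-\ell}$ of them. Each of the points
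\[
\frac{\lambda-\pi(\varepsilon)}2=\frac v2-\pi\Big(\frac{y+\varepsilon}2\Big)
\]
lies in $S$. Therefore $c=2^{N-\ell}c$, and $c=0$.
\end{proof}

\begin{example}
For $\Lambda=\Z$, $Y=[1,2]$, $\phi>0$ and $\tau=(0,\infty)$, we have $T_Y^\tau=v/2$ and $Q_Y(\lambda)=\frac\lambda2+\frac34+\frac{(-1)^\lambda}4$. This equals $P_Y(\lambda)$ exactly when $\lambda>-3$, that is, on $\tau-Z(Y)$.
\end{example}

\section{Box splines}

\subsection{The inversion formula}
Let $Y$ span $V$, and fix an alcove $\fc$ which meets $Z(Y)$. To a family $(h_g)_{g\in\CV(Y)}$ of piecewise polynomial functions we associate the function on $\Lambda$
\[
\CR_Y(h_g)(\lambda)=\sum_{g\in\CV(Y)}g^\lambda\,\big(A_g(Y)\,h_g^{\lambda+\fc}\big)(\lambda).
\]
In the notation of \cite{DPV}, this is $\sum_g\hat g\lim_{\fc}A_g(Y)_{pw}h_g$. From the definition,
\begin{equation}\label{eq:equiv}
\CR_Y(g^{-\nu}t_\nu h_g)=t_\nu\,\CR_Y(h_g)\qquad(\nu\in\Lambda).
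\end{equation}

\begin{proposition}\label{prop:R}
For every sublist $W$ of $Y$, we have $\CR_Y(\nabla^g_WT_{Y^g})=P_{Y\setminus W}$.
\end{proposition}

\begin{proof}
The functions $T_{Y^g}$, $g\in\CV(Y)$, are piecewise polynomial by Lemma \ref{lem:poly}. Given $\lambda\in\Lambda$, let $\tau$ be the tope containing $\lambda+\fc$. Since $\fc$ meets $Z(Y)$, we have $\lambda\in\tau-Z(Y)$. By \eqref{eq:q} and Theorem \ref{thm:todd},
\[
\CR_Y(T_{Y^g})(\lambda)=Q_Y(\lambda)=P_Y(\lambda).
\]
Now \eqref{eq:equiv} gives $\CR_Y(\nabla^g_WT_{Y^g})=\nabla_WP_Y=P_{Y\setminus W}$.
\end{proof}

Box splines enter through the following consequence of \eqref{eq:T}:
\begin{equation}\label{eq:box}
\nabla^g_{Y\setminus Y^g}B_{Y^g}=\nabla_Y^g\,T_{Y^g}.
\end{equation}
Taking $W=Y$ thus yields the general inversion formula of \cite{DPV}. We record it, although Part 2 uses only Proposition \ref{prop:R}.

\begin{corollary}
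For any function $K:\Lambda\to\C$, put
\[
\omega_g(K)=\sum_{\nu\in\Lambda}g^{-\nu}(\nabla_{Y\setminus Y^g}K)(\nu)\,t_\nu B_{Y^g}.
\]
Then $K=\CR_Y(\omega_g(K))$.
\end{corollary}

\begin{proof}
Summation by parts and \eqref{eq:box} give $\omega_g(K)=\sum_\nu K(\nu)\,g^{-\nu}t_\nu\nabla^g_YT_{Y^g}$, a locally finite sum. By \eqref{eq:equiv} and Proposition \ref{prop:R}, its image under $\CR_Y$ is $\sum_\nu K(\nu)\,t_\nu\delta_0=K$.
\end{proof}

\part{Geometry}

\section{Equivariant $K$-theory and equivariant cohomology}\label{sec:K}

This section recalls the objects that occur in the index theorem, with the sign conventions of \cite{DPV}.

\subsection{Preliminaries}
Let $X$ be a list of nonzero elements of $\Lambda$ spanning $V$, and let $M=\bigoplus_{a\in X}L_a$. The fixed subspace of $g\in G$ is $M^g=\bigoplus_{a\in X^g}L_a$. We write the points of $T^*M=M\times M$ as $(z,\xi)$. The Liouville form and its moment map are
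\[
\omega=\sum_a\re(\bar\xi_a\,dz_a),\qquad \mu=\sum_a\re(i\bar\xi_az_a)\,a,
\]
and $T^*_GM=\mu^{-1}(0)$. Each $T^*M^g$ is oriented by the symplectic form $-d\omega$.

The equivariant differential is $D=d-\iota_x$, where $\iota_x$ is the contraction with the vector field $\frac{d}{d\epsilon}\exp(-\epsilon x)\cdot m\,|_{\epsilon=0}$. Thus $D\omega(x)=d\omega+\la\mu,x\ra$.

We need the following case of the localization formula of Berline--Vergne and Atiyah--Bott (\cite[Theorem 7.11]{BGV}, applied to the sphere $M^g\cup\{\infty\}$). Suppose that $\la a,x\ra\ne0$ for all $a\in X^g$. If $\gamma$ is a compactly supported invariant form on $M^g$ with $(d-\iota_x)\gamma=0$, then, for the complex orientation,
\begin{equation}\label{eq:loc}
\int_{M^g}\gamma=\gamma_{[0]}(0)\prod_{a\in X^g}\frac{-2\pi}{\la a,x\ra},
\end{equation}
where $\gamma_{[0]}$ is the component of degree $0$.

\subsection{Transversally elliptic symbols}
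A \emph{symbol} is a morphism $\Sigma:\CE^+\to\CE^-$ of equivariant complex vector bundles on $T^*M$. Its support is the set where it fails to be invertible. It is \emph{transversally elliptic} if this set has compact intersection with $T^*_GM$. It then has a class in $K^0_G(T^*_GM)$. The multiplicity index is an additive map $\ind_m$ from this group to functions on $\Lambda$, and $\ind_m(L_\nu\otimes\Sigma)=t_\nu\ind_m(\Sigma)$; see \cite{At}.

For $u\in M$, let $c(u):\bigwedge^{\rm even}M\to\bigwedge^{\rm odd}M$ be exterior multiplication by $u$ minus its adjoint. It is invertible for $u\ne0$. Let $\phi\in\g$ be \emph{regular}, meaning that $k_a=\la a,\phi\ra$ is nonzero for all $a\in X$. Introduce on $T^*M$ the equivariant coordinates $(u,w)\in M\times M$,
\[
u_a=\xi_a+ik_az_a,\qquad w_a=\xi_a-ik_az_a.
\]
Since $4\la\mu,\phi\ra=|u|^2-|w|^2$, we have
\begin{equation}\label{eq:uw}
|u|=|w|\quad\text{on }T^*_GM.
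\end{equation}
Hence the \emph{Atiyah symbol} $\Sigma^\phi=c(u)$ is transversally elliptic.

\begin{theorem}[Atiyah--Singer]\label{thm:AS}
The classes of the symbols $L_\nu\otimes\Sigma^\phi$, for $\nu\in\Lambda$ and $\phi$ regular, generate the group $K_G^0(T_G^*M)$. Moreover $\ind_m(\Sigma^\phi)=P_{-X}$, the partition function being polarized by $\phi$.
\end{theorem}

See \cite[Lectures 6--8]{At}, and \cite{DPV1}, \cite{Pa} for later accounts; the generators are given in this form in \cite[\S1]{DPV1}.

\subsection{The Chern character and the infinitesimal index}
Let $\Sigma$ be transversally elliptic. Choose a closed invariant neighborhood $C$ of its support with $C\cap T_G^*M$ compact. Choose invariant Hermitian metrics and Hermitian connections on $\CE^\pm$ which correspond under $\Sigma$ outside $C$. Let $j(x)+F$ be the equivariant curvature of $\CE^+\oplus\CE^-$ \cite[Chapter 7]{BGV}. Here $F$ is the ordinary curvature. The moment $j(x)$ is anti-Hermitian and linear in $x\in\g$, and at a fixed point of $G$ it is the action of $x$ on the fiber. The twisted Chern character
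\[
\ch^g(\Sigma)(x)=\Str\big(g\,e^{j(x)+F}\big)
\]
is a $D$-closed form on $T^*M^g$, supported in $C$.

Let $f\in C_c^\infty(V)$, and write $f(v)=\int_\g e^{i\la v,x\ra}\hat f(x)\,dx$. For a compactly supported equivariant form $\alpha$ on $T^*M^g$, of polynomial growth in $x$, put
\[
J_s(\alpha)=\int_\g\Big(\int_{T^*M^g}e^{-isD\omega(x)}\alpha(x)\Big)\hat f(x)\,dx.
\]

\begin{definition}\label{def:infdex}
Let $\chi$ be an invariant smooth function with compact support, equal to $1$ near $C\cap T^*_GM$. The \emph{infinitesimal index} of $\ch^g(\Sigma)$ is given by
\[
\big\la\infdex_G^{-\mu}(\ch^g(\Sigma)),f\big\ra=\lim_{s\to\infty}J_s\big(\chi\ch^g(\Sigma)\big).
\]
We define $I_g(\Sigma)$ by \eqref{eq:Ig}.
\end{definition}

The statement of the index theorem presupposes that this definition makes sense. For completeness we include the verification, along the lines of \cite{DPV2}.

\begin{lemma}\label{lem:formal}
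The limit exists, and $I_g$ is a well defined additive map on $K^0_G(T^*_GM)$. It satisfies $I_g(L_\nu\otimes\Sigma)=g^{-\nu}t_\nu I_g(\Sigma)$.
\end{lemma}

\begin{proof}
Call a compactly supported equivariant form \emph{moderate} if it and all its derivatives grow at most polynomially in $x$. In the Volterra expansion
\[
e^{j(x)+F}=\sum_k\int_{y_0+\dots+y_k=1,\ y_i\geq0}e^{y_0j(x)}Fe^{y_1j(x)}\cdots Fe^{y_kj(x)}\,dy,
\]
the sum is finite and the exponentials on the right are unitary. By Duhamel's formula, each differentiation only inserts a factor of at most linear growth in $x$. So $\alpha=\chi\ch^g(\Sigma)$ is moderate.

For a moderate form $\beta$ we have two facts.
\begin{enumerate}[(a)]
\item $J_s(D\beta)=0$, by Stokes' theorem.
\item If $\beta$ vanishes near $\mu^{-1}(0)$, then $J_s(\beta)$ decreases rapidly as $s\to\infty$. Indeed $e^{-is\,d\omega}$ is polynomial in $s$, and the integral over $\g$ is the Fourier transform of the Schwartz function $\beta\hat f$ at the point $s\mu$.
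\end{enumerate}
By (a), $\frac d{ds}J_s(\alpha)=-iJ_s(\omega\wedge D\alpha)$. This decreases rapidly by (b), so the limit exists. Again by (b), it depends only on the data near $T^*_GM$, and it is $0$ if $\Sigma$ is invertible on $T^*_GM$.

Two choices of data, for one symbol or for two symbols homotopic on $T_G^*M$, are the ends of data of the same kind on a neighborhood of $T^*_GM\times[0,1]$. Integrating the corresponding form $\chi\ch^g$ over $[0,1]$ gives a moderate $\beta$ with $\alpha_1-\alpha_0=D\beta$ near $\mu^{-1}(0)$. By (a) and (b), the two limits agree. As the limit is additive for direct sums, it is defined on $K^0_G(T^*_GM)$.

Finally, tensoring by $L_\nu$ multiplies $\ch^{g^{-1}}(\Sigma)(x)$ by $g^{-\nu}e^{i\la\nu,x\ra}$, and $e^{i\la\nu,x\ra}\hat f(x)$ is the Fourier transform of $f(\,\cdot+\nu)$.
\end{proof}

\section{The index theorem}

\subsection{An explicit computation}
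In the next statement the multisplines are polarized by the regular element $\phi$.

\begin{proposition}\label{prop:comp}
For every $g\in G$, we have $I_g(\Sigma^\phi)=\nabla_X^g\,T_{X_R^g}$.
\end{proposition}

\begin{proof}
Put $n=|X^g|$. Consider on $M$ the invariant one-form
\[
\theta(w)=\sum_a\frac{\im(\bar w_a\,dw_a)}{4k_a}=\sum_ar_a\,d\vartheta_a,
\qquad r_a=\frac{|w_a|^2}{4k_a},\quad\vartheta_a=\arg w_a.
\]
Expanding gives $\theta(w)-\theta(u)=-\omega+\frac12\,d\re\sum_a\bar z_a\xi_a$. The differential of an invariant function is $D$-closed, so
\[
-D\omega=D\theta(w)-D\theta(u).
\]
In particular, the orientation of $T^*M^g$ is $(-1)^n$ times the complex orientation in the coordinates $(u,w)$.

Choose metrics and connections for the morphism $c(u)$ on the $u$-space, corresponding under $c(u)$ for $|u|>1$, and pull them back to $T^*M$. Then $\ch^{g^{-1}}(\Sigma^\phi)$ is an even $D$-closed form $b(x)$ in the variable $u$ alone, supported in $|u|\le1$. Take $\kappa\in C_c^\infty(\R)$ equal to $1$ on so large an interval around $0$ that $\chi_0(w)=\prod_a\kappa(r_a)$ equals $1$ for $|w|\leq2$. By \eqref{eq:uw}, we may use the cutoff $\chi=\chi_0(u)\chi_0(w)$. The variables now separate:
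\begin{equation}\label{eq:split}
\int_{T^*M^g}e^{-isD\omega(x)}\chi\,b(x)
=(-1)^n\int_{M^g}e^{-isD\theta(x)}b(x)\cdot\int_{M^g}e^{isD\theta(x)}\chi_0 .
\end{equation}

The first integrand is $D$-closed with compact support. Its component of degree $0$ at the origin is the supertrace of $g^{-1}e^x$ on $\bigwedge M$, namely $\prod_{a\in X}(1-g^{-a}e^{i\la a,x\ra})$. By \eqref{eq:loc} for generic $x$, and by continuity for all $x$, the first integral is
\[
(2i\pi)^n\prod_{a\in X\setminus X^g}\big(1-g^{-a}e^{i\la a,x\ra}\big)\prod_{a\in X^g}\int_0^1e^{iy\la a,x\ra}\,dy .
\]

In the second integral, $D\theta(x)=\sum_a(r_a\la a,x\ra+dr_a\wedge d\vartheta_a)$, and $r_a$ runs from $0$ to $\pm\infty$ according to the sign of $k_a$. Integrating over the angles and putting $y=sr_a$, we obtain
\[
(2i\pi)^n\prod_{a\in X^g}\int_\R\eta_a(y)\,\kappa(y/s)\,e^{iy\la a,x\ra}\,dy .
\]

Thus \eqref{eq:split} equals $(2i\pi)^{2n}\int_Ve^{i\la v,x\ra}\,dm_s(v)$ for the compactly supported measure
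\[
m_s=(-1)^n\big(\nabla^g_{X\setminus X^g}B_{X^g}\big)*T^{(s)},
\]
where $T^{(s)}$ is defined like $T_{X^g}$, with $\eta_a(y)\kappa(y/s)$ in place of $\eta_a(y)$. Integrating against $\hat f(x)\,dx$ gives $J_s(\chi b)=(2i\pi)^{2n}\la m_s,f\ra$. On any given compact set, $T^{(s)}=T_{X^g}$ for large $s$. Since $(-1)^nT_{X^g}=T_{-X^g}$ by \eqref{eq:T}, we conclude from \eqref{eq:box} that
\[
I_g(\Sigma^\phi)=\big(\nabla^g_XT_{X^g}\big)*T_{-X^g}=\nabla^g_X\,T_{X_R^g}.\qedhere
\]
\end{proof}

\subsection{The multiplicity formula}
The lists $X$ and $X_R=X\cup-X$ have the same toric vertices and the same alcoves. The zonotope $Z(X_R)=\sum_{a\in X}[-1,1]a$ is a neighborhood of $0$, so it meets every alcove having $0$ in its closure.

\begin{theorem}[De Concini--Procesi--Vergne]\label{thm:index}
Let $\Sigma$ be a transversally elliptic symbol on $M$.
\begin{enumerate}[\upshape i)]
\item For every $g\in\CV(X)$, the distribution $\infdex_G^{-\mu}(\ch^g(\Sigma))$ is piecewise polynomial.
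\item Let $\fc$ be an alcove meeting $Z(X_R)$, for instance one with $0$ in its closure. Then, for all $\lambda\in\Lambda$,
\[
\ind_m(\Sigma)(\lambda)=\sum_{g\in\CV(X)}g^\lambda\,\big(A_g(X_R)\,I_g(\Sigma)^{\lambda+\fc}\big)(\lambda).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
As $\CV(X)$ is stable under inversion, i) says that $I_g(\Sigma)$ is piecewise polynomial for all $g\in\CV(X)$. Assertion ii) says that $\ind_m(\Sigma)=\CR_{X_R}(I_g(\Sigma))$. By Lemma \ref{lem:formal} and \eqref{eq:equiv}, the classes for which both hold form a subgroup of $K_G^0(T^*_GM)$, stable under tensoring by the $L_\nu$. By Theorem \ref{thm:AS}, it is enough to treat $\Sigma=\Sigma^\phi$.

In that case i) follows from Proposition \ref{prop:comp} and Lemma \ref{lem:poly}. For ii), Proposition \ref{prop:R} with $Y=X_R$ and $W=X$ gives
\[
\CR_{X_R}\big(I_g(\Sigma^\phi)\big)=\CR_{X_R}\big(\nabla^g_X\,T_{X_R^g}\big)=P_{-X}=\ind_m(\Sigma^\phi).\qedhere
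\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{At} M.~F. Atiyah, \emph{Elliptic operators and compact groups}, Lecture Notes in Math. 401, Springer, 1974.

\bibitem{BGV} N. Berline, E. Getzler, M. Vergne, \emph{Heat kernels and Dirac operators}, Grundlehren Math. Wiss. 298, Springer, 1992.

\bibitem{BHR} C. de Boor, K. H\"ollig, S. Riemenschneider, \emph{Box splines}, Applied Math. Sciences 98, Springer, 1993.

\bibitem{BoV} A. Boysal, M. Vergne, \emph{Paradan's wall crossing formula for partition functions and Khovanski--Pukhlikov differential operator}, arXiv:0803.2810.

\bibitem{BrV} M. Brion, M. Vergne, \emph{Residue formulae, vector partition functions and lattice points in rational polytopes}, J. Amer. Math. Soc. 10 (1997), 797--833.

\bibitem{DM1} W. Dahmen, C.~A. Micchelli, \emph{On the solution of certain systems of partial difference equations and linear dependence of translates of box splines}, Trans. Amer. Math. Soc. 292 (1985), 305--320.

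\bibitem{DM2} W. Dahmen, C.~A. Micchelli, \emph{The number of solutions to linear Diophantine equations and multivariate splines}, Trans. Amer. Math. Soc. 308 (1988), 509--532.

\bibitem{DPV1} C. De Concini, C. Procesi, M. Vergne, \emph{Vector partition functions and index of transversally elliptic operators}, Transform. Groups 15 (2010); arXiv:0808.2545.

\bibitem{DPV2} C. De Concini, C. Procesi, M. Vergne, \emph{The infinitesimal index}, J. Inst. Math. Jussieu 12 (2013); arXiv:1003.3525.

\bibitem{DPV} C. De Concini, C. Procesi, M. Vergne, \emph{Box splines and the equivariant index theorem}, J. Inst. Math. Jussieu 12 (2013); arXiv:1012.1049.

\bibitem{J} R.-Q. Jia, \emph{Multivariate discrete splines and linear Diophantine equations}, Trans. Amer. Math. Soc. 340 (1993), 179--198.

\bibitem{KP} A.~G. Khovanskii, A.~V. Pukhlikov, \emph{A Riemann--Roch theorem for integrals and sums of quasipolynomials over virtual polytopes}, St. Petersburg Math. J. 4 (1993), 789--812.

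\bibitem{L} M. Lenz, \emph{Lattice points in polytopes, box splines, and Todd operators}, arXiv:1305.2784.

\bibitem{Pa} P.-E. Paradan, \emph{On the structure of $K_G^*(T_G^*M)$}, arXiv:1209.3852.

\bibitem{SV} A. Szenes, M. Vergne, \emph{Residue formulae for vector partitions and Euler--MacLaurin sums}, Adv. in Appl. Math. 30 (2003), 295--342; arXiv:math/0202253.

\bibitem{V1} M. Vergne, \emph{Formal equivariant $\hat A$ class, splines and multiplicities of the index of transversally elliptic operators}, arXiv:1211.5547.

\bibitem{V2} M. Vergne, \emph{Poisson summation formula and box splines}, arXiv:1302.6599.

\end{thebibliography}

\end{document}
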